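\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\Ric}{\operatorname{Ric}}

\title{Rigidity of Asymptotically Flat Static Manifolds\\ with Umbilical Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Harvie and Wang proved that an asymptotically flat static manifold of dimension $n<8$ with CMC or equipotential boundary is a rotationally symmetric piece of the Schwarzschild manifold if it saturates the static Minkowski inequality. We show that saturation is not needed: it is enough that the boundary be connected and totally umbilical. The result holds for every $n\geq3$ and every value of the mass, and the boundary need not be outer-minimizing. The proof combines a comparison principle for the static potential with the positive mass theorem.

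As an application, we prove uniqueness of photon surfaces in asymptotically flat static vacuum spacetimes without assuming that they are equipotential. This confirms a conjecture of Yoshino in all dimensions. We also prove uniqueness of Schwarzschild-stable static extensions for all round CMC Bartnik data, and of Schwarzschild-stable CMC $2$-spheres.
\end{abstract}

\section{Introduction}

A \emph{static system} $(M^n,g,V)$ consists of a Riemannian manifold and a function $V$, positive in the interior of $M$, such that
\begin{equation}\label{static}
\nabla^2V=V\Ric,\qquad \Delta V=0 .
\end{equation}
These equations say that the spacetime metric $\overline g=-V^2dt^2+g$ on $M\times\mathbb R$ is Ricci-flat. The basic example is the Schwarzschild system of mass $m\in\mathbb R$,
\begin{equation}\label{schw}
g_m=V_m^{-2}dr^2+r^2\sigma^{\mathbb S^{n-1}},\qquad V_m=\sqrt{1-2mr^{2-n}} .
\end{equation}
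We call its regions $\{r\geq r_0\}$, where $r_0>0$ and $r_0^{n-2}\geq 2m$, \emph{Schwarzschild exteriors}.

The uniqueness problems of static relativity ask which conditions on the boundary force an asymptotically flat static system to be a Schwarzschild exterior. The classical condition is that the boundary be a horizon, meaning that $V=0$ on it \cite{BM,GIS}. Harvie and Wang \cite{HW1} treated several other conditions by reducing them to the equality case of a Minkowski-type inequality. In each of their uniqueness problems, the boundary is first shown to be totally umbilical. Further hypotheses on the dimension, the mass and the boundary are then used to reach equality. In this paper we prove rigidity directly from umbilicity, and these further hypotheses become unnecessary.

\subsection{Main Results}

Our conventions are given in Section 2. Throughout, $n\geq3$, the boundary is compact, and $V\to1$ at infinity. Let $\Sigma$ be an outer-minimizing component of $\partial M$, and suppose that all other components are minimal. For $n\leq7$, McCormick \cite{Mc} proved that
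\begin{equation}\label{mink}
\frac1{(n-1)w_{n-1}}\int_\Sigma VH\,d\sigma+2m\geq\Big(\frac{|\Sigma|}{w_{n-1}}\Big)^{\frac{n-2}{n-1}},
\end{equation}
where $m$ is the ADM mass and $w_{n-1}=|\mathbb S^{n-1}|$. The main theorem of \cite{HW1} concerns its equality case.

\begin{theorem}[Harvie--Wang {\cite[Theorem 1.2]{HW1}}]\label{HW}
In the setting of \eqref{mink}, suppose that $H$ or $V$ is a positive constant on $\Sigma$. If equality holds, then $(M,g,V)$ is a Schwarzschild exterior.
\end{theorem}

Equality in \eqref{mink} implies that $\partial M=\Sigma$ and that the whole of $M$ is foliated by an inverse mean curvature flow of totally umbilical hypersurfaces \cite[Theorem 1.1]{HW1}. The proof of Theorem \ref{HW} uses this foliation out to infinity. Our main theorem requires only its first leaf.

\begin{theorem}[Rigidity for Umbilical Boundaries]\label{main}
Let $(M^n,g,V)$, $n\geq3$, be an asymptotically flat static system whose boundary $\Sigma$ is connected and totally umbilical. Suppose that one of the following holds:
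\begin{enumerate}
\item[(a)] $H$ is constant on $\Sigma$;
\item[(b)] $V$ is constant on $\Sigma$;
\item[(c)] $H\geq0$, and $H$ and $V$ are oppositely ordered, that is,
\begin{equation}\label{order}
\big(H(x)-H(y)\big)\big(V(x)-V(y)\big)\leq0\qquad\text{for all }x,y\in\Sigma .
\end{equation}
\end{enumerate}
Then $(M,g,V)$ is a Schwarzschild exterior.
\end{theorem}

Nothing is assumed about the sign of $m$, or about the topology or intrinsic geometry of $\Sigma$, and $\Sigma$ need not be outer-minimizing. Section 6 shows that umbilicity alone does not suffice, that the sign in \eqref{order} cannot be reversed, and that connectedness cannot be dropped.

\begin{remark}
In the sequel \cite{HW2}, Harvie and Wang characterized equality in \eqref{mink} in all dimensions, under weaker asymptotics than ours and with no condition on $H$ or $V$; see also \cite{Ha}. That result still assumes equality, and it neither implies nor follows from Theorem \ref{main}. The uniqueness results for umbilical boundaries deduced from it in \cite{HW2} require $H$ and $V$ both to be constant. They also require an outer-minimizing condition, and that the normalized Einstein--Hilbert energy of $\Sigma$ be at most that of the round sphere.
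\end{remark}

We apply Theorem \ref{main} first to static extensions. For a CMC boundary $\Sigma$, put
\[
r_0=\Big(\frac{|\Sigma|}{w_{n-1}}\Big)^{\frac1{n-1}},\qquad m_0=\frac{r_0^{n-2}}2\Big(1-\frac{r_0^2H^2}{(n-1)^2}\Big).
\]
Following \cite[Definition 1.7]{HW1}, we call $\Sigma$ \emph{Schwarzschild stable} if
\begin{equation}\label{stable}
\int_\Sigma|\nabla_\Sigma\phi|^2-\big(|h|^2+\Ric(\nu,\nu)\big)\phi^2\geq\frac{n(n-1)m_0}{r_0^n}\int_\Sigma\phi^2
\qquad\text{whenever }\int_\Sigma\phi=0 .
\end{equation}

\begin{corollary}[Uniqueness of Schwarzschild-Stable Spheres]\label{extension}
Let $(M^n,g,V)$ be an asymptotically flat static system whose boundary $\Sigma\cong\mathbb S^{n-1}$ is CMC and Schwarzschild stable. If $n\geq4$, assume also that the induced metric on $\Sigma$ is round. Then $(M,g,V)$ is the Schwarzschild exterior $\{r\geq r_0\}$ of mass $m_0$.
\end{corollary}

For round boundaries, \cite[Theorem 1.9]{HW1} and its extension in \cite{HW2}, which build on work of Miao \cite{Mi2}, assume in addition that $\Sigma$ is outer-minimizing and that $0<H\leq(n-1)/r_0$. For $n=3$, \cite[Theorem 1.11]{HW1} assumes in addition that $\Sigma$ is equipotential and outer-minimizing and that $m_0>0$.

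Our second application is to \emph{photon surfaces}, that is, timelike totally umbilical hypersurfaces of $(M\times\mathbb R,\overline g)$. Their uniqueness was first studied by Cederbaum \cite{Ce} and Cederbaum--Galloway \cite{CG1}. The results of \cite{CG2,Ra} allow several components and higher dimensions, for asymptotically isotropic systems in which $V$ increases outward. The results of \cite{HW1,HW2,CCLS} treat one component, under a bound on the Einstein--Hilbert energy when $n\geq4$. The paper \cite{CCF} treats one component and every sign of the mass when $n=3$. All of these works assume that the photon surface is \emph{equipotential}, meaning that $V$ is constant on each component of each time slice. On the basis of a perturbative analysis, Yoshino \cite{Yo} conjectured that this assumption is unnecessary for time-independent photon surfaces in $3+1$ dimensions. The general question is also recorded as open in \cite{HW1}. We answer it for photon surfaces that form the inner boundary of an asymptotically flat region.

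\begin{theorem}[Uniqueness of Photon Surfaces]\label{photon}
Let $(M_0^n,g,V)$, $n\geq3$, be a connected static system, and let $P$ be a photon surface, not necessarily connected, in its spacetime. Suppose that some time slice $\Sigma=P\cap\{t=t_0\}$ is compact and non-empty, and that $\Sigma$, possibly together with some horizons, forms the boundary of an asymptotically flat static system $M\subset M_0$. If $\partial M$ is disconnected, assume that $V$ is not constant on $M$. Then $(M,g,V)$ is a Schwarzschild exterior, and $\partial M=\Sigma$ is a single coordinate sphere.
\end{theorem}

The assumption on $V$ is necessary, because Minkowski space contains disjoint pieces of timelike hyperboloids.

\begin{remark}
Our proofs use the positive mass theorem. Its classical versions suffice if $n\leq7$ or if $M$ is spin. Otherwise we rely on the recent work cited in Section 2.3. We do not know whether stability can be removed from Corollary \ref{extension} for round boundaries.
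\end{remark}

\subsection{Outline}

Section 2 collects background. In Section 3 we compare $V$ with a Schwarzschild potential evaluated on the distance from the boundary. The distance is measured in $V^2g$ when the mass is positive and in $V^{-2}g$ when it is negative. This gives a sharp bound for the normal derivative of $V$ at one boundary point, and the Codazzi equation carries the bound to the whole of an umbilical boundary.

In Section 4 we show that this bound allows the positive mass theorem to be applied to the zero-mass metric $(\frac{1+V}2)^{4/(n-2)}g$, and we prove Theorem \ref{main}. When $V$ is not constant on $\Sigma$, we have no pointwise control of the scalar curvature $R_\sigma$, only control of $R_\sigma-2\Delta_\Sigma V/V$. We therefore use fill-ins that satisfy an integral inequality in place of a pointwise curvature condition. Section 5 contains the applications, and Section 6 the examples.

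\section{Preliminaries}

For a hypersurface $\Sigma$ with unit normal $\nu$, we write $\sigma$ for the induced metric, $R_\sigma$ for its scalar curvature, $h(X,Y)=\langle\nabla_X\nu,Y\rangle$, $H=\operatorname{tr}h$, and $f_\nu=\nu(f)$. On $\partial M$ the normal points into $M$. Metrics and potentials are smooth up to the boundary.

\subsection{Asymptotically Flat Static Systems}

A connected manifold $(M^n,g)$ with compact boundary is \emph{asymptotically flat} if the complement of a compact set is diffeomorphic to the exterior of a ball in $\mathbb R^n$, with $g_{ij}=\delta_{ij}+O_2(|x|^{-q})$ for some $q>\frac{n-2}2$. A static system is asymptotically flat if moreover $V\to1$ at infinity. These are the asymptotics of \cite{HW1}. Tracing \eqref{static} shows that static metrics are scalar-flat.

We use three standard facts. First, suppose that $g$ is scalar-flat near infinity and has mass $m$. A positive function $u$ that is harmonic near infinity and tends to $1$ satisfies $u=1+A|x|^{2-n}+o_2(|x|^{2-n})$ for some constant $A$, and $u^{4/(n-2)}g$ is asymptotically flat of mass $m+2A$. Second, the static potential has $A=-m$; see \cite[Proposition B.4]{HMM} and \cite[Section 2.1]{HW1}. In particular,
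\begin{equation}\label{ghat}
\hat g=\Big(\frac{1+V}2\Big)^{\frac4{n-2}}g
\end{equation}
is scalar-flat and has zero mass. Third, $g$ and $V$ are real analytic in harmonic coordinates in the interior of $M$ \cite{MzH,Ch}.

\subsection{Umbilical Hypersurfaces}

On any hypersurface, \eqref{static} gives
\begin{equation}\label{surface}
\Delta_\Sigma V+HV_\nu+V\Ric(\nu,\nu)=0 .
\end{equation}
In particular, a horizon has $H=0$, since $V_\nu>0$ on it by the Hopf lemma.

Now suppose that $h=\lambda\sigma$, so that $H=(n-1)\lambda$, and that $V>0$ on $\Sigma$. For $X$ tangent to $\Sigma$, the Codazzi equation and the identity $\nabla^2V(\nu,X)=X(V_\nu)-\lambda X(V)$ give
\begin{equation}\label{codazzi}
\Ric(\nu,X)=-(n-2)X(\lambda),\qquad X(V_\nu)=\lambda X(V)-(n-2)VX(\lambda).
\end{equation}
The Gauss equation and \eqref{surface} give
\begin{equation}\label{gauss}
R_\sigma-\frac{2\Delta_\Sigma V}V=(n-1)(n-2)\lambda^2+2(n-1)\lambda\frac{V_\nu}V .
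\end{equation}

\subsection{The Positive Mass Theorem}

A \emph{piecewise smooth} manifold is one obtained by gluing finitely many smooth Riemannian manifolds along isometric closed boundary components. We call the glued hypersurfaces \emph{corners}. A corner is \emph{balanced} if its mean curvatures in the two adjacent pieces, each taken with respect to the outward normal of that piece, add up to zero.

\begin{theorem}[Positive Mass Theorem]\label{pmt}
Let $(X^n,\gamma)$, $n\geq3$, be piecewise smooth and asymptotically flat. Suppose that each piece is scalar-flat, each corner is balanced, and $\partial X$ is minimal or empty. Then the mass of $\gamma$ is non-negative.
\end{theorem}

This is the standard consequence of the smooth theorem obtained by doubling across $\partial X$ and smoothing the corners as in Miao \cite{Mi1}. The smooth theorem is due to Schoen and Yau for $n\leq7$ \cite{SY,Sc} and to Witten for spin manifolds \cite{Wi}. For arbitrary $n$ we refer to Brendle and Wang \cite{BW}, combined with the usual density reduction to conformally flat ends; see also \cite{SY2,BHHSZ}. We will not use the rigidity statement of the positive mass theorem.

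\section{A Comparison Principle for the Static Potential}

In this section we bound $V_\nu$ on the boundary by using barriers built from distance functions. This method is classical in non-negative Ricci curvature \cite{Ka}. For $n=3$, Reiris \cite{Re} used the distance of $V^2g$ to compare a static black hole with Schwarzschild. Part (i) of the next lemma is the identity behind the comparison theory of \cite{Br,BF}. Put
\[
S=VH+2V_\nu .
\]

\begin{lemma}\label{evolution}
Let a hypersurface in a static system move with normal speed $\eta$.
\begin{enumerate}
\item[(i)] If $\eta=V$, then $\partial_t(H/V)=-|h|^2$.
\item[(ii)] If $\eta=1/V$, then $\partial_tS=-|h|^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\partial_tV=\eta V_\nu$ and
\[
\partial_tH=-\Delta_\Sigma\eta-\big(|h|^2+\Ric(\nu,\nu)\big)\eta,\qquad
\partial_tV_\nu=\eta V\Ric(\nu,\nu)-\langle\nabla_\Sigma\eta,\nabla_\Sigma V\rangle .
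\]
If $\eta=V$, then \eqref{surface} gives $\partial_tH=HV_\nu-V|h|^2$, and (i) follows. If $\eta=1/V$, then \eqref{surface} gives
\[
\partial_t(VH)=-|h|^2-2\Ric(\nu,\nu)-2\frac{|\nabla_\Sigma V|^2}{V^2},
\qquad\text{while}\qquad
\partial_tV_\nu=\Ric(\nu,\nu)+\frac{|\nabla_\Sigma V|^2}{V^2}.
\]
This proves (ii).
\end{proof}

Suppose that $V>0$ on $\partial M$, and consider the distance from $\partial M$ in the metric $V^{\pm2}g$. It is smooth near $\partial M$ and off the cut locus, and there its level sets move with $g$-normal speed $V^{\mp1}$. The cut locus has measure zero, and the distance is locally semiconcave.

Let $D\geq0$ be the sum of a smooth function and a smooth increasing function of this distance. Suppose that, off the cut locus,
\begin{equation}\label{super}
\Delta D\leq\langle b,\nabla D\rangle+cD
\end{equation}
with $b$ and $c$ locally bounded. The singular part of $\Delta D$ is non-positive by semiconcavity, so \eqref{super} holds weakly. The weak Harnack inequality and the Hopf lemma \cite[Theorem 8.18, Lemma 3.4]{GT} then show that $D\equiv0$ if $D$ vanishes at an interior point, or if $D$ and $D_\nu$ both vanish at some boundary point.

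\begin{lemma}[Comparison Principle]\label{barrier}
Let $(M^n,g,V)$ be an asymptotically flat static system with $V>0$ on $\partial M$. Let $x_0\in\partial M$ and $\ell>0$, and put
\[
V_1=V(x_0),\qquad C=V_1^2+\frac{2V_1V_\nu(x_0)}{(n-2)\ell}.
\]
\begin{enumerate}
\item[(i)] Suppose that $V_\nu(x_0)>0$, and that on $\partial M$ we have $V\leq V_1$ and
\begin{equation}\label{Shyp}
S-\frac{2\ell V^2}{V_1}\leq(n-3)\ell V_1+2V_\nu(x_0).
\end{equation}
Then $C\leq1$.
\item[(ii)] Suppose that $V_\nu(x_0)<0$, and that on $\partial M$ we have $V\geq V_1$ and $H/V\leq(n-1)\ell/V_1$. Then $C\geq1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $r_1=V_1/\ell$ and $f(r)=C-2\mu r^{2-n}$, with $\mu$ chosen so that $f(r_1)=V_1^2$. Then
\[
f'(r_1)=2V_\nu(x_0),\qquad f''=-\frac{n-1}rf'.
\]

(i) Here $f'>0$. Suppose that $C>1$. On $M$, define
\[
r=r_1+\operatorname{dist}_{V^2g}(\cdot,\partial M),\qquad \delta=\sup_M\big(V^2-f(r)\big),\qquad D=f(r)+\delta-V^2 .
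\]
Then $\delta\geq0$ and $D\geq0$. Along a minimizing geodesic from $\partial M$, parametrized by $r$, we have $\partial_rV=V_\nu/V$. Before the cut point, Lemma \ref{evolution}(ii) therefore gives
\begin{align*}
\partial_r\big(r^2S-2rV^2\big)&=2rVH-r^2|h|^2-2V^2=(n-3)V^2-|rh-V\sigma|^2\\
&\leq(n-3)(f+\delta)=\partial_r\big((n-3)r(f+\delta)+r^2f'\big).
\end{align*}
By \eqref{Shyp}, the inequality $r^2S-2rV^2\leq(n-3)r(f+\delta)+r^2f'$ holds on $\partial M$. Hence it holds everywhere off the cut locus. Writing $W=V^2$, we obtain
\[
S\leq\frac{(n-1)W+(n-3)D}r+f' .
\]
We also have
\[
|\nabla r|^2=W,\qquad
\Delta r=\operatorname{div}(V\nu)=S-\frac{\langle\nabla W,\nabla r\rangle}{2W},\qquad
\Delta W=\frac{|\nabla W|^2}{2W}.
\]
With $\nabla f=f'\nabla r$, it follows that
\begin{align*}
\Delta D&\leq\frac{(n-3)f'}rD+\frac1W\Big(|\nabla f|^2-\frac12\langle\nabla W,\nabla f\rangle-\frac12|\nabla W|^2\Big)\\
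&=\frac{(n-3)f'}rD+\frac1W\Big\langle\nabla f+\frac12\nabla W,\nabla D\Big\rangle ,
\end{align*}
which has the form \eqref{super}.

Now $D\geq\delta$ on $\partial M$, and $D\to C-1+\delta>0$ at infinity. If $\delta>0$, then $D$ vanishes at an interior point. If $\delta=0$, then $D$ and $D_\nu$ vanish at $x_0$. In both cases $D\equiv0$, contradicting its limit at infinity.

(ii) Here $f'<0$. Suppose that $C<1$. Let $\varrho(s)$ solve $\varrho'=f(\varrho)$ with $\varrho(0)=r_1$. The solution exists for all $s\geq0$, and $f(\varrho(s))$ is positive and tends to $\max\{C,0\}$. The function $\phi(s)=\frac12\log f(\varrho(s))$ satisfies
\[
\phi'=\tfrac12f'(\varrho)<0,\qquad \phi'(0)=V_\nu(x_0),\qquad \phi''=-\frac{(n-1)f(\varrho)}\varrho\,\phi' .
\]
On $M$, define
\[
s=\operatorname{dist}_{V^{-2}g}(\cdot,\partial M),\qquad \delta=\sup_M\big(\phi(s)-\log V\big),\qquad D=\log V-\phi(s)+\delta .
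\]
Again $\delta\geq0$ and $D\geq0$, and $V^2=e^{2D-2\delta}f(\varrho)$. By Lemma \ref{evolution}(i), along minimizing geodesics the quantity $\vartheta=H/V$ satisfies
\[
\partial_s\vartheta\leq-\frac{V^2}{n-1}\vartheta^2\leq-\frac{e^{-2\delta}f(\varrho)}{n-1}\vartheta^2 .
\]
The function $\Theta=(n-1)e^{2\delta}/\varrho$ solves the corresponding equation, and $\vartheta\leq\Theta$ on $\partial M$. So $\vartheta\leq\Theta$ off the cut locus.

Let $\mathcal L=\Delta+\langle\nabla\log V,\nabla\,\cdot\,\rangle$. Then $\mathcal L\log V=0$, $\mathcal Ls=\vartheta$ and $|\nabla s|=1/V$. Therefore
\[
\mathcal LD=-\phi'\vartheta-\frac{\phi''}{V^2}=|\phi'|\big(\vartheta-\Theta e^{-2D}\big)\leq2|\phi'|\Theta D .
\]
Moreover $D\geq\delta$ on $\partial M$, and $D$ has a positive, possibly infinite, limit at infinity. If $\delta=0$, then $D$ and $D_\nu$ vanish at $x_0$. We reach a contradiction as in (i).
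\end{proof}

On an umbilical boundary with $V>0$, define
\[
Z=(n-2)\lambda\Big(\frac1V-V\Big)-2V_\nu .
\]
This function vanishes on Schwarzschild coordinate spheres. Lemma \ref{barrier} determines its sign at one point, and the Codazzi equation then determines its sign everywhere.

\begin{proposition}\label{sign}
Under the hypotheses of Theorem \ref{main}, suppose that $H>0$ somewhere on $\Sigma$. Then $V>0$ on $\Sigma$. Moreover, either $V\equiv1$ on $M$, or
\[
(1-V)V_\nu>0\quad\text{and}\quad V_\nu Z\geq0\qquad\text{on }\Sigma .
\]
\end{proposition}

\begin{proof}
Condition \eqref{order} holds in each of the cases (a), (b), (c). The function $\xi=V-\lambda$ maps $\Sigma$ onto an interval $[\xi_-,\xi_+]$, possibly a single point. By \eqref{order}, $V$ and $\lambda$ are $1$-Lipschitz functions of $\xi$. Denoting $\xi$-derivatives by primes, we have almost everywhere
\[
V'\geq0,\qquad\lambda'\leq0,\qquad\lambda V'\geq0 .
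\]
The last inequality holds because $\lambda\geq0$ in cases (a) and (c), and $V'=0$ in case (b). Choose points $x_\pm$ with $\xi(x_\pm)=\xi_\pm$, and write $V_\pm$, $\lambda_\pm$ for the values there. Thus $V_-=\min_\Sigma V$, $V_+=\max_\Sigma V$, and $\lambda_-=\max_\Sigma\lambda>0$.

If $V_-=0$, then $\Delta_\Sigma V\geq0$ and $V_\nu>0$ at $x_-$, which contradicts \eqref{surface}. So $V>0$ on $\Sigma$.

Integrating \eqref{codazzi} along paths in $\Sigma$ shows that $V_\nu$ is also a Lipschitz function of $\xi$, and that
\begin{align*}
V_\nu'&=\lambda V'-(n-2)V\lambda'\geq0,\\
S'&=(n+1)\lambda V'-(n-3)V\lambda',\\
Z'&=(n-2)\Big(\frac1V+V\Big)\lambda'-\Big(\frac{n-2}{V^2}+n\Big)\lambda V'\leq0 .
\end{align*}
If $V\not\equiv1$, the maximum principle gives $V_-<1$ or $V_+>1$.

Suppose that $V_-<1$. Then $V$ attains its minimum over $M$ at $x_-$. So $V_\nu(x_-)>0$, and hence $V_\nu>0$ on $\Sigma$. Since $n+1\geq4$, and since either $\lambda\geq\lambda_+\geq0$ or $V'=0$, we have
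\[
\Big(S-\frac{2\lambda_+V^2}{V_+}\Big)'=\Big((n+1)\lambda-4\lambda_+\frac V{V_+}\Big)V'-(n-3)V\lambda'\geq0 .
\]
Thus \eqref{Shyp} holds with $x_0=x_+$ and $\ell=\lambda_+$, and therefore with any $\ell\geq\lambda_+$. Lemma \ref{barrier}(i) gives
\[
(n-2)\ell\Big(\frac1{V_+}-V_+\Big)\geq2V_\nu(x_+)>0\qquad\text{for all }\ell>\max\{\lambda_+,0\}.
\]
Letting $\ell$ decrease to $\max\{\lambda_+,0\}$, we find that $V_+<1$, $\lambda_+>0$ and $Z(x_+)\geq0$. Since $Z'\leq0$, we have $Z\geq0$ on $\Sigma$.

Suppose instead that $V_+>1$. Then $V_\nu(x_+)<0$, and hence $V_\nu<0$ on $\Sigma$. Lemma \ref{barrier}(ii) applies with $x_0=x_-$ and $\ell=\lambda_-$. It gives $V_->1$ and $Z(x_-)\leq0$, so $Z\leq0$ on $\Sigma$.
\end{proof}

\section{Conformal Fill-Ins}

In this section we prove Theorem \ref{main}. The metric \eqref{ghat} and the doubling used below come from Bunting and Masood-ul-Alam \cite{BM}. The idea of attaching a neck to an umbilical boundary comes from Cederbaum and Galloway \cite{CG1,CG2}, whose boundaries have constant scalar curvature. For other positive mass theorems with boundary, see \cite{He,HM}.

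Put $a=\frac{4(n-1)}{n-2}$. For a piecewise smooth manifold $(N,\gamma)$ with pieces $N_j$, define
\[
E_N(w)=\sum_j\Big(\int_{N_j}\big(a|\nabla w|^2+R_\gamma w^2\big)+2\int_{\partial N_j}H^{\rm out}w^2\Big),
\]
where $H^{\rm out}$ is taken with respect to the outward normal of $N_j$.

\begin{definition}
A function $\rho$ on a closed manifold $(\Sigma^{n-1},\sigma)$ is \emph{admissible} if for every $\varepsilon>0$ there is a compact piecewise smooth $N^n$ such that $(\Sigma,\sigma)$ is a union of components of $\partial N$, every component of $N$ meets $\Sigma$, and
\[
E_N(w)\geq2\int_\Sigma(\rho-\varepsilon)w^2\qquad\text{for all }w\in H^1(N).
\]
\end{definition}

On a compact $N$, replacing $\gamma$ by $\varphi^{4/(n-2)}\gamma$ replaces $E_N(w)$ by $E_N(\varphi w)$. Consequently, for a positive function $\varphi$ on $M$, the mean curvature of $\partial M$ in $\varphi^{4/(n-2)}g$ is admissible for the new induced metric if and only if $H+\frac a2\varphi_\nu/\varphi$ is admissible for $\sigma$.

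\begin{proposition}\label{ricciflat}
Let $(M,\gamma)$ be piecewise smooth, asymptotically flat and scalar-flat, with balanced corners and with mass $m_\gamma\leq0$. If the mean curvature of $\Sigma=\partial M$ is admissible, then $m_\gamma=0$ and each piece of $\gamma$ is Ricci-flat.
\end{proposition}

\begin{proof}
We adapt the deformation argument of Schoen and Yau \cite{SY}. Let $k$ be a smooth symmetric $2$-tensor with compact support $K$ in the interior of one piece. The scalar curvature $R_t$ of $\gamma_t=\gamma+tk$ is supported in $K$ and is $O(|t|)$. Given $\varepsilon>0$, choose $N$ as in the definition and glue it to $(M,\gamma_t)$ along $\Sigma$. Call the result $X$, and let $\mathcal D$ be the completion of $C_c^\infty(X)$ in the Dirichlet norm. Below, $c$ denotes constants independent of $t$, $\varepsilon$ and $N$.

For small $t$ and for $w\in\mathbb R+\mathcal D$, admissibility gives
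\begin{equation}\label{lower}
E_X(w)\geq\frac a2\int_M|\nabla w|^2+\int_KR_tw^2\,dv_t-2\varepsilon\int_\Sigma w^2 .
\end{equation}
The Sobolev and trace inequalities on $M$ give
\begin{equation}\label{trace}
\int_Kv^2+\int_\Sigma v^2\leq c\int_M|\nabla v|^2\qquad\text{for }v\in\mathcal D .
\end{equation}
Hence $E_X(v)\geq\frac a4\int_M|\nabla v|^2$ on $\mathcal D$ when $t$ and $\varepsilon$ are small.

A non-negative solution of the Euler--Lagrange equation of $E_X$ is either positive or identically zero. This follows from the strong maximum principle in each piece, and from the Hopf lemma at the corners and at $\partial X$. If $v\in\mathcal D$ and $E_X(v)=0$, then $|v|$ is such a solution and vanishes on $M$, so $v=0$. Thus $E_X$ is positive definite on $\mathcal D$. It is a compact perturbation of a multiple of the Dirichlet integral, so it is coercive.

Let $u$ minimize $E_X$ on $1+\mathcal D$. Testing its equation against its negative part gives $u\geq0$, and hence $u>0$. By elliptic regularity, $u$ is smooth up to the boundary of each piece. Its Euler--Lagrange equation says that the metric of $X$, multiplied by $u^{4/(n-2)}$, is scalar-flat with balanced corners and minimal boundary. Write $u=1+A|x|^{2-n}+o_2(|x|^{2-n})$. Integration by parts gives $E_X(u)=-4(n-1)w_{n-1}A$, and Theorem \ref{pmt} gives $m_\gamma+2A\geq0$. Using \eqref{lower}, \eqref{trace} with $v=u-1$, and Young's inequality, we obtain
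\[
2(n-1)w_{n-1}m_\gamma\geq E_X(u)\geq\int_KR_t\,dv_t-c(t^2+\varepsilon).
\]
Let $\varepsilon\to0$. Taking $t=0$ gives $m_\gamma=0$. Then $\int_KR_t\,dv_t\leq ct^2$ for small $t$ of either sign, so
\[
0=\frac d{dt}\Big|_{t=0}\int_KR_t\,dv_t=-\int_K\langle\Ric_\gamma,k\rangle .
\]
Since $k$ is arbitrary, $\Ric_\gamma=0$.
\end{proof}

For the metric \eqref{ghat}, the conformal transformation law and \eqref{static} give
\begin{equation}\label{T}
V(1+V)^2\Ric_{\hat g}=T:=(1-V^2)\nabla^2V+\frac{2V}{n-2}\big(n\,dV\otimes dV-|\nabla V|^2g\big).
\end{equation}
On an umbilical hypersurface with $V>0$, \eqref{codazzi} shows that $T=0$ implies
\begin{equation}\label{Tmixed}
2nV_\nu\nabla_\Sigma V=(n-2)^2(1-V^2)\nabla_\Sigma\lambda .
\end{equation}
It is well known that the vanishing of $T$ characterizes Schwarzschild. We include a proof adapted to our boundary conditions.

\begin{lemma}\label{recognize}
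Let $(M,g,V)$ be an asymptotically flat static system with $V$ non-constant and $T\equiv0$. If $V_\nu\nabla_{\partial M}V=0$ on $\partial M$, then $(M,g,V)$ is a Schwarzschild exterior.
\end{lemma}

\begin{proof}
The equation $T(\nabla V,\cdot)=0$ shows that on each component of $\{V\neq1\}$,
\[
|\nabla V|=B\,|1-V^2|^{\frac{n-1}{n-2}}
\]
for a constant $B$. Choose a component on which $B>0$. By Gr\"onwall's inequality, $V$ cannot reach $1$ along a path of finite length in it. So this component is all of $M$, and $V$ has no critical points.

On a component of $\partial M$, the open sets $\{V_\nu\neq0\}$ and $\{\nabla_{\partial M}V\neq0\}$ are disjoint and cover it. The first contains the points where $V$ is largest on that component. Hence the second is empty, and each component of $\partial M$ lies in a level set of $V$.

Flow a boundary component $\Sigma$ on which $|1-V|$ is largest along $\pm\nabla V/|\nabla V|^2$, so that $V$ moves towards $1$. If the flow met another boundary component, it would coincide with it. It would then have swept out a compact open subset of $M$, which is impossible. So the flow continues until $V\to1$ and sweeps out an open and closed set. Thus $M\cong\Sigma\times[0,\infty)$.

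Choose $\mu$ with the sign of $1-V$ such that $B|2\mu|^{\frac{n-1}{n-2}}=(n-2)|\mu|$, and define $r$ by $V^2=1-2\mu r^{2-n}$. Then $|\nabla r|=V$, and the tangential part of $T=0$ gives $h=(V/r)\sigma$ on the level sets. Therefore
\[
g=V^{-2}dr^2+r^2\sigma_0
\]
for a fixed metric $\sigma_0$ on $\Sigma$. A tangential plane with $\sigma_0$-curvature $K_0$ has $g$-curvature $(K_0-V^2)/r^2$. This is $o(r^{-2})$, by asymptotic flatness and because $r=O(|x|)$. So $K_0\equiv1$. Finally, $\Sigma$ is simply connected, because $M$ is simply connected at infinity. Thus $(\Sigma,\sigma_0)$ is the unit sphere.
\end{proof}

Our fill-ins are built from cylinders $N=\Sigma\times I$ with the product metric $\sigma+ds^2$. For any positive function $V$ on $\Sigma$,
\[
\int_\Sigma|\nabla_\Sigma w|^2+\frac{\Delta_\Sigma V}Vw^2=\int_\Sigma V^2\Big|\nabla_\Sigma\frac wV\Big|^2\geq0 .
\]
Since $a>2$, it follows that
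\begin{equation}\label{cyl}
E_{\Sigma\times I}(w)\geq\int_\Sigma\int_I\Big(a(\partial_sw)^2+\Big(R_\sigma-\frac{2\Delta_\Sigma V}V\Big)w^2\Big)ds\,d\sigma .
\end{equation}
The right side contains exactly the quantity computed in \eqref{gauss}. It has no tangential derivatives of $w$, so we can estimate it on each segment $\{x\}\times I$ separately.

\begin{lemma}\label{cylinder}
Let $V>0$ and $\rho$ be smooth functions on a closed manifold $(\Sigma^{n-1},\sigma)$. If
\[
R_\sigma-\frac{2\Delta_\Sigma V}V\geq\frac{n-2}{n-1}\rho^2 ,
\]
then $\rho$ is admissible.
\end{lemma}

\begin{proof}
Take $N=\Sigma\times[0,L]$ and put $k=2|\rho|/a$, so that $\frac{n-2}{n-1}\rho^2=ak^2$. On each segment, the minimizer of $\int_0^L(\partial_sw)^2+k^2w^2$ with given $w(0)$ is a multiple of $\cosh k(L-s)$. So
\[
a\int_0^L\big((\partial_sw)^2+k^2w^2\big)ds\geq ak\tanh(kL)\,w(0)^2 .
\]
As $L\to\infty$, $ak\tanh(kL)$ tends to $2|\rho|$ uniformly on $\Sigma$. Now apply \eqref{cyl}.
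\end{proof}

The next result handles the case $H\leq0$ of Theorem \ref{main}. It will also be used for disconnected photon surfaces.

\begin{proposition}[Several Boundary Components]\label{several}
Let $(M^n,g,V)$ be an asymptotically flat static system with $\partial M\neq\emptyset$. Suppose that each component of $\partial M$ is of one of the following types:
\begin{enumerate}
\item[(I)] $H\leq0$;
\item[(II)] $V>0$, $h=\lambda\sigma$ and $V_\nu=\kappa V$, for constants $\lambda,\kappa>0$ depending on the component.
\end{enumerate}
Then $(M,g,V)$ is a Schwarzschild exterior.
\end{proposition}

\begin{proof}
Let $u$ be the unique solution of the coercive problem
\[
\Delta u=0,\qquad u\to1\text{ at infinity},\qquad u=0\text{ on type I},\qquad u_\nu=\kappa u\text{ on type II}.
\]
The maximum principle and the Hopf lemma give $0\leq u<1$, with $u_\nu>0$ on the type I components. Write $u=1-\tilde m|x|^{2-n}+o_2(|x|^{2-n})$. By Green's identity,
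\begin{equation}\label{green}
(n-2)w_{n-1}(\tilde m-m)=\int_{\partial M}(Vu_\nu-uV_\nu)=\int_{\text{type I}}Vu_\nu\geq0 .
\end{equation}
So the scalar-flat metric $(\frac{1+u}2)^{4/(n-2)}g$ has mass $m-\tilde m\leq0$. We claim that its boundary mean curvature is admissible.

Fix $\tau\in(0,1)$, put $v=\tau u$, and define on $\partial M$
\[
\rho_\pm=H\pm\frac a2\,\frac{v_\nu}{1\pm v}.
\]
Let $M_R$ be a copy of $(M,g)$ truncated at $\{|x|=R\}$. The function $W=1-v$ is positive and harmonic. Expanding $\int_{M_R}|\nabla w-w\nabla\log W|^2\geq0$ gives
\[
\int_{M_R}|\nabla w|^2\geq\int_{\partial M_R}\frac{\partial_{\rm out}W}W\,w^2 .
\]
Since $W\to1-\tau>0$, on $\{|x|=R\}$ we have $a\,\partial_{\rm out}W/W+2H^{\rm out}=2(n-1)/R+o(1/R)$. This is positive for large $R$. For such $R$,
\begin{equation}\label{minus}
E_{M_R}(w)\geq-2\int_{\partial M}\rho_-w^2 .
\end{equation}

On a type I component we have $v=0$, so $\rho_++\rho_-=2H\leq0$. Thus $-\rho_-\geq\rho_+$ there.

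For a type II component $\Sigma_i$, put
\[
\alpha=\frac{(n-2)\lambda}2=\frac{2H}a,\qquad k=\sqrt{\alpha(\alpha+\kappa)} .
\]
Then \eqref{gauss} reads $R_\sigma-2\Delta_\Sigma V/V=ak^2$. Choose $L>0$ with $k\tanh(kL)=\alpha$, so that $k\coth(kL)=\alpha+\kappa$. Attach the cylinder $\Sigma_i\times[-L,L]$ to $M_R$ along $\Sigma_i\times\{-L\}$. For $x\in\Sigma_i$, the function
\[
\psi(s)=\frac{\cosh ks}{\cosh kL}+v(x)\frac{\sinh ks}{\sinh kL}
\]
solves $\psi''=k^2\psi$ with $\psi(\pm L)=1\pm v(x)>0$, so it is positive on $[-L,L]$. Moreover $\pm\psi'(\pm L)=\alpha(1\pm v)\pm v_\nu$, which says that $\pm a\psi'/\psi=2\rho_\pm(x)$ at $s=\pm L$. Expanding $\int_{-L}^L(\partial_sw-w\psi'/\psi)^2ds\geq0$ and using \eqref{cyl}, we get
\begin{equation}\label{neck}
E_{\Sigma_i\times[-L,L]}(w)\geq2\int_{\Sigma_i\times\{L\}}\rho_+w^2+2\int_{\Sigma_i\times\{-L\}}\rho_-w^2 .
\end{equation}

Let $N$ be the union of $M_R$ and these cylinders. Identify $\partial M$ with the union of the type I components and the free ends $\Sigma_i\times\{L\}$. Adding \eqref{minus} and \eqref{neck} gives $E_N(w)\geq2\int_{\partial M}\rho_+w^2$. As $\tau\to1$, $\rho_+$ tends uniformly to $H+\frac a2u_\nu/(1+u)$. This proves the claim.

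Proposition \ref{ricciflat} now gives $\tilde m=m$. By \eqref{green}, $V=0$ on the type I components. So $V$ solves the same problem as $u$, and $V=u$. The same proposition then gives $T\equiv0$. By \eqref{Tmixed}, $V_\nu\nabla_\Sigma V=0$ on the type II components, and Lemma \ref{recognize} applies.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $H\leq0$ on $\Sigma$, we apply Proposition \ref{several}. Otherwise Proposition \ref{sign} applies.

Suppose first that $V\not\equiv1$, and put $\rho=H+\frac a2V_\nu/(1+V)$. Expanding $\rho^2$ and using \eqref{gauss}, we find
\[
R_\sigma-\frac{2\Delta_\Sigma V}V-\frac{n-2}{n-1}\rho^2=\frac{2(n-1)}{n-2}\,\frac{V_\nu Z}{(1+V)^2}\geq0 .
\]
By Lemma \ref{cylinder}, the boundary mean curvature of the zero-mass metric $\hat g$ is admissible. Proposition \ref{ricciflat} and \eqref{T} give $T\equiv0$. Since $(1-V)V_\nu>0$, equation \eqref{Tmixed} shows that $\nabla_\Sigma\lambda$ is a positive multiple of $\nabla_\Sigma V$. But \eqref{order} implies $\langle\nabla_\Sigma\lambda,\nabla_\Sigma V\rangle\leq0$. Hence $\nabla_\Sigma V=0$, and Lemma \ref{recognize} applies.

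Now suppose that $V\equiv1$. Then $\Ric=0$ and $m=0$. By \eqref{codazzi} and \eqref{gauss}, $\lambda$ is a positive constant and $R_\sigma=(n-1)(n-2)\lambda^2$. Attach to $M$, along $\{r=1/\lambda\}$, the truncated cone
\[
\Big(\Sigma\times\Big[\frac1{2\lambda},\frac1\lambda\Big],\ dr^2+\lambda^2r^2\sigma\Big).
\]
The cone is scalar-flat and the corner is balanced. The new boundary has mean curvature $2(n-1)\lambda$ and scalar curvature $4(n-1)(n-2)\lambda^2$, so its mean curvature is admissible by Lemma \ref{cylinder}. By Proposition \ref{ricciflat} the cone is Ricci-flat, that is, $\Ric_\sigma=(n-2)\lambda^2\sigma$. Bishop's theorem gives $\lambda^{n-1}|\Sigma|\leq w_{n-1}$, with equality only for the round sphere of radius $1/\lambda$.

Let $J(x,s)$ be the Jacobian of the normal exponential map of $\Sigma$ in $M$, set equal to zero beyond the cut locus. By the Heintze--Karcher comparison, $J/(1+\lambda s)^{n-1}$ is non-increasing in $s$, with a limit $j(x)\leq1$. Since $M$ has the same asymptotic volume growth as $\mathbb R^n$,
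\[
w_{n-1}=\lambda^{n-1}\int_\Sigma j\leq\lambda^{n-1}|\Sigma|\leq w_{n-1}.
\]
So $\Sigma$ is the round sphere and $j=1$ almost everywhere. The equality case of the comparison gives $g=ds^2+(1+\lambda s)^2\sigma$ on $M=\Sigma\times[0,\infty)$. This is the exterior of a Euclidean ball.
\end{proof}

\section{Applications}

\subsection{Static Extensions and CMC Spheres}

\begin{proof}[Proof of Corollary \ref{extension}]
By Theorem \ref{main}(a), it suffices to show that $\Sigma$ is umbilical. This is \cite[Theorem 5.1]{HW1}, which uses the test functions of Christodoulou and Yau \cite{CY}. We recall the argument.

There is a conformal diffeomorphism $(\phi_1,\dots,\phi_n)$ from $\Sigma$ to the unit sphere with $\int_\Sigma\phi_i=0$ for all $i$. For $n\geq4$ we take a homothety. For $n=3$ we compose a uniformizing map with a suitable M\"obius transformation \cite{LY}. In both cases,
\[
\sum_i\int_\Sigma|\nabla_\Sigma\phi_i|^2=\frac{(n-1)|\Sigma|}{r_0^2},\qquad \int_\Sigma R_\sigma=\frac{(n-1)(n-2)|\Sigma|}{r_0^2}.
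\]
By the Gauss equation, $|h|^2+\Ric(\nu,\nu)=\frac n{2(n-1)}H^2+\frac12|\mathring h|^2-\frac12R_\sigma$, where $\mathring h$ is the trace-free part of $h$. Summing \eqref{stable} over the $\phi_i$ therefore gives $\int_\Sigma|\mathring h|^2\leq0$. So $M$ is a Schwarzschild exterior, and the area and mean curvature of $\Sigma$ identify its parameters as $r_0$ and $m_0$.
\end{proof}

\subsection{Photon Surfaces}

We work in the setting of Theorem \ref{photon}. Since $P$ is timelike, near each component of $\Sigma$ it is swept out by closed connected hypersurfaces $\Sigma_t\subset M_0$, for $t$ near $t_0$. These slices are known to be umbilical \cite{CG2}. We need the fact that they are CMC whether or not they are equipotential.

Let $\overline\nu$ be the unit normal of $P$ and put $e=V^{-1}\partial_t$. Write
\[
\overline\nu=\cosh\theta\,\nu+\sinh\theta\,e,\qquad Y=\sinh\theta\,\nu+\cosh\theta\,e .
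\]
Then $Y$ is tangent to $P$, and $\Sigma_t$ moves with normal speed $V\tanh\theta$. Umbilicity means that $\overline\nabla\overline\nu=\Lambda\,\mathrm{Id}$ on $TP$. Since $\overline g$ is Ricci-flat, the Codazzi equation shows that $\Lambda$ is locally constant.

\begin{lemma}\label{slice}
The function $\theta$ depends only on $t$. On $\Sigma_t$ we have
\[
h=\lambda\sigma,\qquad \lambda=\frac\Lambda{\cosh\theta(t)},\qquad V_\nu=\lambda V-\theta'(t).
\]
\end{lemma}

\begin{proof}
The hypersurfaces $\{t=\mathrm{const}\}$ are totally geodesic. So for $X$ tangent to $\Sigma_t$,
\[
\Lambda X=\overline\nabla_X\overline\nu=X(\theta)Y+\cosh\theta\,\nabla_X\nu .
\]
This gives $X(\theta)=0$ and the formula for $h$. Next, $\overline\nabla_ee=\nabla V/V$, so
$\overline g(\overline\nabla_Ye,\nu)=-\overline g(\overline\nabla_Y\nu,e)=\cosh\theta\,V_\nu/V$. Therefore
\[
\Lambda=-\overline g(\overline\nabla_Y\overline\nu,Y)=Y(\theta)+\cosh\theta\,\frac{V_\nu}V=\frac{\cosh\theta}V\,(\theta'+V_\nu).\qedhere
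\]
\end{proof}

For disconnected boundaries we also need to understand components that move. The next proof uses the standard analysis of Einstein metrics conformal to a product; compare \cite{KR}.

\begin{lemma}\label{moving}
Suppose that $V$ is not constant, and that on some component $\Lambda>0$ and $\theta(t)\neq0$ for some $t$ near $t_0$. Then $T\equiv0$ on $M_0$.
\end{lemma}

\begin{proof}
Near such a time, the $\Sigma_t$ foliate an open set $U\subset M_0$. Define $s$ by $ds=\tanh\theta\,dt$, and identify the leaves along their normal trajectories. Then $g=V^2ds^2+\sigma_s$, and by Lemma \ref{slice},
\[
\partial_s\sigma_s=2\lambda V\sigma_s,\qquad \partial_s\log V=\lambda V+\beta,
\]
where $\lambda>0$ and $\beta$ depend only on $s$. Choose $F(s)>0$ with $F'=-\beta F$, and put $\Omega=1/(FV)$. Then $\sigma_*=\Omega^2\sigma_s$ is independent of $s$, and $\partial_s\Omega=-\lambda/F$. Hence $\Omega=y(x)+p(s)$, where $y$ is a function on the leaf and $p'\neq0$. The spacetime metric is
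\[
\overline g=\Omega^{-2}(\gamma+\sigma_*),\qquad \gamma=F^{-2}(-dt^2+ds^2).
\]
Since $\overline g$ is Ricci-flat, the tensor $\Omega\Ric+(n-1)\nabla^2\Omega$, computed in $\gamma+\sigma_*$, is pure trace. Let $K(s)$ be the curvature of $\gamma$. Comparing the two factors gives
\begin{equation}\label{product}
(y+p(s))\Ric_{\sigma_*}+(n-1)\nabla^2_{\sigma_*}y=\big(K(s)y+b(s)\big)\sigma_*
\end{equation}
for some function $b(s)$.

Suppose that $y$ is not constant. Differentiating \eqref{product} in $s$ shows that $\Ric_{\sigma_*}=(\alpha+\alpha_1y)\sigma_*$ for constants $\alpha,\alpha_1$. Then \eqref{product} gives $\nabla^2_{\sigma_*}y=\psi\sigma_*$ for some function $\psi$. So $\nabla y$ is a conformal vector field on a closed manifold, and the Kazdan--Warner identity $\int\langle\nabla R_{\sigma_*},\nabla y\rangle=0$ \cite{BE} gives $\alpha_1=0$. Taking the divergence of $\nabla^2_{\sigma_*}y=\psi\sigma_*$ yields
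\[
\psi=-\frac\alpha{n-2}\,y+\mathrm{const}.
\]
Thus $\alpha>0$, and by Obata's theorem $\sigma_*$ has constant curvature $\alpha/(n-2)$. The coefficient of $y$ in \eqref{product} gives $K=-\alpha/(n-2)$.

A product of spaces of opposite constant curvature is conformally flat. So $\overline g$, being Ricci-flat, is flat over $U$. Then $g$ is flat and $\nabla^2V=0$ on $U$, and by analyticity $\nabla^2V=0$ on $M_0$. Since $\nabla V\to0$ at infinity, $V$ is constant, which is a contradiction.

So $y$ is constant, and $V$ depends only on $s$ in $U$. Put $r=V/\lambda$. Lemma \ref{evolution}(i) gives $r_\nu=V=\lambda r$. The equation $\Delta V=0$ then gives $V_\nu=(n-2)\mu r^{1-n}$, and hence $V^2=C-2\mu r^{2-n}$, for constants $\mu$ and $C$. Here $\mu\neq0$, since $V$ is analytic and non-constant. Also $\nabla^2V=\lambda V_\nu(g-n\,\nu\otimes\nu)$. Eliminating $r$, we obtain on $U$
\begin{gather*}
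(C-V^2)\nabla^2V+\frac{2V}{n-2}\big(n\,dV\otimes dV-|\nabla V|^2g\big)=0,\\
|\nabla V|^{2(n-2)}=B\,(C-V^2)^{2(n-1)},
\end{gather*}
with a constant $B>0$. By analyticity, both identities hold on $M_0$. At infinity the second gives $C=1$. The first is then $T=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{photon}]
By Lemma \ref{slice}, each component of $\Sigma$ is umbilical and CMC. If $\partial M$ is connected, Theorem \ref{main}(a) applies. Otherwise $V$ is not constant, and there are two cases.

Suppose that Lemma \ref{moving} applies to some component. Then $T\equiv0$, and \eqref{Tmixed} gives $V_\nu\nabla_\Sigma V=0$ on $\Sigma$. Since $V$ is constant on horizons, Lemma \ref{recognize} finishes the proof.

In the remaining case, every component with $\Lambda>0$ has $\theta\equiv0$ near $t_0$. By Lemma \ref{slice} it is of type II, with $\kappa=\lambda=\Lambda$. The components with $\Lambda\leq0$ and the horizons are of type I. Proposition \ref{several} finishes the proof.
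\end{proof}

\section{Necessity of the Hypotheses}

\begin{example}[The sign in \eqref{order}]
In isotropic coordinates on a Schwarzschild manifold with $m\neq0$, translate slightly a coordinate sphere on which $V>0$. The new sphere is umbilical, because the metric is conformally flat, and it has $H>0$. By \eqref{Tmixed}, $H$ is an increasing function of $V$ on it. It is not a coordinate sphere, so Theorem \ref{main} fails if \eqref{order} is reversed.
\end{example}

\begin{example}[Umbilicity alone]
Without (a), (b) or (c), even the metric need not be Schwarzschild. Consider the Curzon system, which is static and asymptotically flat:
\begin{gather*}
g=e^{-2U}\big(e^{2k}(d\rho^2+dz^2)+\rho^2d\varphi^2\big),\qquad V=e^U,\\
U=-\frac m{\sqrt{\rho^2+z^2}},\qquad k=-\frac{m^2\rho^2}{2(\rho^2+z^2)^2},\qquad m>0 .
\end{gather*}
On the axis, $|\nabla V|/(1-V^2)^2=U^2/(4m\sinh^2U)$ is not constant. So the system is not Schwarzschild.

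Off the axis, $g$ is conformal to the product $\gamma+d\varphi^2$, where $\gamma=\rho^{-2}e^{2k}(d\rho^2+dz^2)$. Hence rotating any geodesic of $\gamma$ gives an umbilical surface. For a graph $z(\rho)$, the geodesic equation can be written as
\[
z'=\rho\psi,\qquad \psi'=\rho\psi^3+(1+\rho^2\psi^2)\Big(\frac{\partial_zk}\rho-\psi\,\partial_\rho k\Big).
\]
This system is regular at $\rho=0$ when $z\neq0$, and it is invariant under $\rho\mapsto-\rho$. So solutions that reach the axis are smooth and even in $\rho$.

Take the geodesic through $(\rho,z)=(1,0)$ orthogonal to $\{z=0\}$. For $m=0$ it is the unit half-circle. For small $m>0$, by continuous dependence, it generates a smooth embedded umbilical sphere around the origin. The exterior of this sphere is the required example. The same system shows that umbilicity cannot be dropped in case (b), since its distant level sets of $V$ are spheres.
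\end{example}

\begin{example}[Connectedness]
The complement of two disjoint balls in $\mathbb R^n$, with $V\equiv1$, has umbilical and equipotential boundary. If the radii are equal, the boundary is also CMC. So connectedness is needed in Theorem \ref{main}. This boundary is the slice $\{t=0\}$ of two timelike hyperboloids in Minkowski space, which are disjoint for small $|t|$. So the assumption on $V$ in Theorem \ref{photon} is needed as well.
\end{example}

\end{document}
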